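\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\Flow}{\mathit{Flow}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Invs}{\mathit{InvS}}
\newcommand{\Inits}{\mathit{InitS}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\cpre}{\mathit{CPre}}
\newcommand{\Good}{\mathit{Good}}
\newcommand{\rwa}{\mathit{RWA}}
\newcommand{\bound}{\mathit{bndry}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pieces}[1]{[\![#1]\!]}
\newcommand{\pref}[1]{{#1}{\swarrow}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}
\title{A Short Proof of the Safety Synthesis Procedure
for Linear Hybrid Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Benerecetti, Faella and Minopoli gave a symbolic fixpoint procedure for
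the safety control of Linear Hybrid Automata. We give a short,
self-contained proof that it is sound and complete and that each of its
iterations terminates. A single induction, on the number of convex
polyhedra that a trajectory uses, yields both the completeness and the
termination of the inner fixpoint, with a tight bound. For the outer
fixpoint, a winning strategy is obtained by comparing two distances.
Counterexamples show that the corrections we make to the original
statements are needed.
\end{abstract}

\section{Introduction}

A hybrid automaton~\cite{Hen96} describes a system in which real-valued
quantities evolve continuously between discrete changes of mode. In a
Linear Hybrid Automaton (LHA), each mode confines the vector of
derivatives to a convex polyhedron. Even reachability is undecidable for
this model~\cite{HKPV98}, so exact methods can at best be procedures that
answer correctly whenever they stop.

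In the safety control problem, a controller owns some of the discrete
transitions and has to keep the system inside a given region. Its
opponent owns the other transitions and steers the continuous variables.
Benerecetti, Faella and Minopoli~\cite{BFM11} solve this game with two
nested fixpoints. The outer one iterates a controllable predecessor
operator. The inner one computes the set $\rwa(U,V)$ of points that may
reach a polyhedron $U$ while avoiding a polyhedron $V$. Their main result
is that the procedure is sound and complete and that the inner fixpoint
always terminates. Here we reprove this result, for the same procedure
and arbitrary polyhedra.

The main saving concerns the inner fixpoint. In~\cite{BFM11},
completeness rests on a straightening lemma of Wong-Toi and two nested
inductions. Termination is proved separately, through four lemmas on
pruning sequences of refinement steps. We replace all of this by
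Lemma~\ref{lem:complete}, which cuts a trajectory at the \emph{last} time
it visits the convex piece where it starts. The remainder needs one piece
fewer. So, if the complement of $V$ has $m$ pieces, $m$ iterations find
every point of $\rwa(U,V)$, and by soundness later iterations add nothing.

For the outer fixpoint, the original proof uses transfinite induction in
one direction. In the other, it lists conditions on a strategy without
constructing one that meets them. We observe instead that the states
reachable under a winning strategy form a post-fixpoint, and conversely
we define a winning strategy by one inequality.

Two statements of~\cite{BFM11}, Theorems~2 and~3, are false if their
definitions are read literally. We therefore adjust three conventions:
trajectories may have finitely many corners in bounded time, the
controller chooses the target of its own jumps, and the regularity
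condition on strategies applies to reachable states only. Moreover, we
derive a strategy from the outer fixpoint only when that fixpoint is
polyhedral, as it is whenever the procedure stops.
Section~\ref{sec:previous} shows that none of these four changes can be
omitted.

\paragraph*{Related work.}
Controllable predecessor fixpoints were used for timed systems by Maler,
Pnueli and Sifakis~\cite{MPS95} and for LHAs by Wong-Toi~\cite{WT97}. The
operators and formulas below are those of~\cite{BFM11}, whose
implementation is described in~\cite{BFM11b}. That report also has a
journal version~\cite{BFM13}, whose full text we have not consulted. Our
comparisons and counterexamples refer to the report. Allowing corners is
not new, and Benerecetti and Faella~\cite{BF17} show that $\rwa$ depends
on the smoothness required of trajectories.

The idea that no convex piece is needed twice is not ours either. It is
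the content of Lemma~9 of~\cite{BFM11}, stated there for refinement
steps. Krishna et al.~\cite{KKSTT17} shortcut a run between its first
entry into an open convex cell and its last exit, and related arguments
are used for model checking polyhedral systems~\cite{BFM24}. We apply the
idea directly to the iterates of the fixpoint, for pieces that need not
be open and trajectories that may cross between them infinitely often.
Our strategy adapts the textbook way of separating two sets in a metric
space.

Section~\ref{sec:defs} fixes the model, Section~\ref{sec:safety} contains
the proof and the counterexamples, and Section~\ref{sec:conclusions}
concludes.

\section{Linear Hybrid Automata}\label{sec:defs}

By a \emph{convex polyhedron} we mean a finite intersection of open or
closed affine half-spaces. A \emph{polyhedron} $G$ is the union of a given
finite set $\pieces{G}$ of convex polyhedra, called its \emph{pieces},
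which may overlap. We write $\cl(G)$ for the closure and $\overline{G}$
for the complement.

An LHA with $n$ variables has a finite set $\Loc$ of locations and
finitely many transitions $(l,\mu,l')$, where
$\mu\subseteq\reals^n\times\reals^n$ is a polyhedron. Each transition is
either \emph{controllable} or \emph{uncontrollable}. Each location $l$
carries a non-empty convex polyhedron $\Flow(l)\subseteq\reals^n$ and two
polyhedra $\Init(l)\subseteq\Inv(l)\subseteq\reals^n$. A \emph{state} is a
pair $\pair{l,v}$ with $v\in\reals^n$. The states with $v\in\Inv(l)$ form
the set $\Invs$, and those with $v\in\Init(l)$ form $\Inits$. For a set of
states $A$, let $A|_l=\{v\mid\pair{l,v}\in A\}$. We call $A$
\emph{polyhedral} if every $A|_l$ is a polyhedron.

\subsection{Semantics}

An \emph{activity} of a location $l$ is a continuous function
$f:[0,\infty)\to\reals^n$ that has a derivative belonging to $\Flow(l)$,
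except at finitely many points of each bounded interval. Activities are
closed under taking suffixes and under concatenation. The \emph{span} of
$f$ consists of the $\delta\in[0,\infty]$ such that $f(t)\in\Inv(l)$ for
all finite $t\le\delta$.

With $l$ understood, write $u\preceq v$ if $v=u+\delta c$ for some
$\delta\ge0$ and $c\in\Flow(l)$. In that case an activity traces the
segment from $u$ to $v$. The relation $\preceq$ is reflexive, and it is
transitive because $\Flow(l)$ is convex. The \emph{pre-flow} of $G$ is
\[
\pref{G}=\{u\mid u\preceq v\text{ for some }v\in G\}.
\]
All the geometry we need is in the next lemma.

\begin{lemma}\label{lem:geo}
\begin{enumerate}
\item[(a)] If $f$ is an activity and $t\le t'$, then $f(t)\preceq f(t')$.
\item[(b)] If $P$ is a convex polyhedron, $p\in P$ and $v\in\cl(P)$, then
the segment joining $p$ and $v$ lies in $P$, except possibly for $v$.
\item[(c)] If $Y$ is a subset of a polyhedron $G$ and $v\in\cl(Y)$, then
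some piece $P$ of $G$ meets $Y$ and has $v\in\cl(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $t<t'$, and take an inequality $a\cdot c\le b$ or $a\cdot c<b$
defining $\Flow(l)$. The mean value theorem, applied to $a\cdot f$ between
consecutive exceptional points, shows that $(f(t')-f(t))/(t'-t)$ satisfies
it.
(b) Each inequality defining $P$ holds at $p$ and holds weakly at $v$, so
it holds at $\lambda p+(1-\lambda)v$ for $0<\lambda\le1$.
(c) The set $\cl(Y)$ is the finite union of the sets $\cl(Y\cap P)$ with
$P\in\pieces{G}$. \qed
\end{proof}

\paragraph{Runs.}
A transition $(l,\mu,l')$ gives a \emph{discrete step} from $\pair{l,v}$
to $\pair{l',v'}$ if $(v,v')\in\mu$ and both states are in $\Invs$. An
activity $f$ of $l$ and a duration $\delta$ in its span give a
\emph{timed step} from $\pair{l,f(0)}$. It visits $\pair{l,f(t)}$ for all
finite $t\le\delta$, and ends in $\pair{l,f(\delta)}$ if $\delta<\infty$.
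A \emph{run} starts with a timed step, alternates timed and discrete
steps, and either is infinite or closes with a timed step of infinite
duration.

\paragraph{Zenoness and well-formedness.}
As in~\cite{BFM11}, automata are assumed \emph{well-formed}, which means
two things. First, no run takes infinitely many discrete steps in finite
time. Second, the automaton is \emph{non-blocking}: every state of $\Invs$
has a timed step that either lasts forever or ends in the source of an
uncontrollable step. Our proofs use only the second condition.

\paragraph{Strategies.}
Let $\sigma$ assign to each state $s$ a non-empty set $\sigma(s)$ whose
elements are controllable steps from $s$ or the null action $\bot$. The
\emph{$\sigma$-steps} are:
\begin{itemize}
\item all uncontrollable steps;
\item the controllable steps that $\sigma$ selects at their source;
\item the timed steps $(f,\delta)$ with $\bot\in\sigma(\pair{l,f(t)})$ for
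all $t<\delta$.
\end{itemize}
Let $R_\sigma$ be the set of states reachable from $\Inits$ by finitely
many $\sigma$-steps. We call $\sigma$ a \emph{strategy} if it is
\emph{right-open} at every $\pair{l,v}\in R_\sigma$. This means that, if
$\bot\in\sigma(\pair{l,v})$ and $f$ is an activity from $v$, then
$\bot\in\sigma(\pair{l,f(t)})$ for all sufficiently small $t$ in the span
of $f$. A run is \emph{consistent} with $\sigma$ if it is made of
$\sigma$-steps.

\begin{lemma}\label{lem:first}
Let $\sigma$ be a strategy and $(f,\delta)$ a timed step from a state
$\pair{l,v}\in R_\sigma$. There is $t\le\delta$ such that $(f,t)$ is a
$\sigma$-step and, if $t<\delta$, then $\sigma$ selects a controllable
step at $\pair{l,f(t)}$.
\end{lemma}
\begin{proof}
Take the largest $t\le\delta$ such that $\bot$ is allowed along $f$
throughout $[0,t)$. If $t<\delta$, then $\pair{l,f(t)}\in R_\sigma$, and
right-openness and the maximality of $t$ exclude $\bot$ at that state.
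\qed
\end{proof}

Apply the lemma to the timed step provided by the non-blocking condition.
From any state of $R_\sigma$ we obtain either an infinite timed
$\sigma$-step or a timed $\sigma$-step followed by a discrete one. By
repeating this, every finite sequence of $\sigma$-steps from $\Inits$
extends to a consistent run, once adjacent timed steps are merged and
steps of duration zero are inserted where needed. Hence $R_\sigma$ is
exactly the set of states visited by consistent runs from $\Inits$.

\paragraph{Safety control problem.}
Given $T\subseteq\Invs$, the problem is to decide whether some strategy
$\sigma$ is \emph{winning}, in the sense that its consistent runs from
$\Inits$ visit only states of $T$. By the above, this is equivalent to
$R_\sigma\subseteq T$.

\section{Safety Control}\label{sec:safety}

We fix a well-formed LHA and prove the following result about the
operator $\cpre$ defined below. For the purpose of computation,
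coefficients are rational.

\begin{theorem}[Main theorem]\label{thm:main}
Let $T\subseteq\Invs$ be polyhedral, and let $A_0=T$ and
$A_{k+1}=T\cap\cpre(A_k)$. Each $A_{k+1}$ is polyhedral and is computed
from $A_k$ by finitely many operations on polyhedra. If $A_{k+1}=A_k$,
then a winning strategy exists if and only if $\Inits\subseteq A_k$.
\end{theorem}

\subsection{The Abstract Algorithm}

Let $\Pre_c(A)$ and $\Pre_u(A)$ be the sets of sources of the controllable
and of the uncontrollable steps that end in $A$. Put
$\Good(A)=A\setminus\Pre_u(\overline{A})$.

\paragraph{Controllable predecessor operator.}
A state $\pair{l,v}\in\Invs$ belongs to $\cpre(A)$ if every timed step
$(f,\delta)$ from it, with $\delta<\infty$, satisfies one of the
following:
\begin{enumerate}
\item[(C1)] $f([0,\delta])\subseteq\Good(A)|_l$;
\item[(C2)] for some $t<\delta$, we have $f([0,t])\subseteq\Good(A)|_l$
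and $f(t)\in\Pre_c(A)|_l$.
\end{enumerate}
Taking $\delta=0$ gives $\cpre(A)\subseteq\Good(A)\subseteq A$. Since
$\cpre$ is monotone, the Knaster--Tarski theorem~\cite{Tar55} shows that
$W^*=\nu W.\,T\cap\cpre(W)$ exists and contains every set $A$ with
$A\subseteq T\cap\cpre(A)$.

\begin{theorem}\label{thm:game}
Let $T\subseteq\Invs$. A winning strategy exists if
$\Inits\subseteq W^*$ and $W^*$ is polyhedral. For arbitrary $T$ and
$W^*$, it exists only if $\Inits\subseteq W^*$.
\end{theorem}
\begin{proof}
[\textbf{\emph{if}}]
For each location $l$, consider the polyhedron $B$ of losing points and
the polyhedron $D$ of points where the controller has to wait:
\[
B=\Inv(l)\setminus W^*|_l,\qquad D=W^*|_l\setminus\Pre_c(W^*)|_l .
\]
Since $W^*\subseteq\cpre(W^*)$,
\begin{equation}\label{eq:star}
\text{no activity goes from $D$ to $B$ without leaving $D\cup B$,}
\end{equation}
because it would violate both (C1) and (C2). We measure how far $D$ is
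behind a point and how far $B$ is ahead of it:
\[
\alpha(v)=\dist\bigl(v,\{p\in D\mid p\preceq v\}\bigr),\qquad
\beta(v)=\dist\bigl(v,\{q\in B\mid v\preceq q\}\bigr),
\]
where $\dist(v,\emptyset)=\infty$. These functions have two properties.
\begin{enumerate}
\item If $v\preceq w$, then $\alpha(w)\le\alpha(v)+|v-w|$ and
$\beta(v)\le\beta(w)+|v-w|$. This follows from transitivity and the
triangle inequality.
\item On $D$ we have $\alpha=0<\beta$, and on $B$ we have
$\beta=0<\alpha$. Indeed, suppose $v\in D$ and $\beta(v)=0$. By
Lemma~\ref{lem:geo}(c,b) there is $q\in B$ with $v\preceq q$ such that the
segment from $v$ to $q$ lies in $B$ apart from $v$. This
contradicts~\eqref{eq:star}. The case of $v\in B$ and $\alpha(v)=0$ is
symmetric.
\end{enumerate}
Let $N=\{v\mid\alpha(v)<\beta(v)\}$. By property~2, $N$ contains $D$ and
is disjoint from $B$. By property~1 and Lemma~\ref{lem:geo}(a), an
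activity that is in $N$ at some time remains in $N$ for a while
afterwards. Define
\[
\sigma(\pair{l,v})=
\begin{cases}
\{\text{controllable steps from $\pair{l,v}$ into $W^*$}\}
  &\text{if } v\in W^*|_l\setminus N,\\
\{\bot\}&\text{otherwise.}
\end{cases}
\]
The first set is non-empty because $D\subseteq N$. At a state of $W^*$,
the null action is allowed exactly when $v\in N$, so $\sigma$ is
right-open there. It remains to show that $\sigma$-steps never leave
$W^*$, for then $R_\sigma\subseteq W^*\subseteq T$ and $\sigma$ is a
winning strategy.

For controllable steps this holds by construction, and for uncontrollable
steps because $W^*\subseteq\Good(W^*)$. Suppose that a timed $\sigma$-step
$(f,\delta)$ leads from $W^*|_l$ to $B$, and let
$t=\inf\{t'\mid f(t')\in B\}$. Before time $t$ the activity is in $W^*|_l$
and $\bot$ is allowed, so it is in $N$. If $f(t)\notin B$, then $t<\delta$
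and likewise $f(t)\in N$. The activity then avoids $B$ for a while after
$t$, against the choice of $t$. So $q=f(t)$ belongs to $B$, and $t>0$. For
$v=f(t')$ with $t'<t$, we have $v\preceq q$ and
\[
\alpha(q)\le\alpha(v)+|v-q|<\beta(v)+|v-q|\le 2\,|v-q| .
\]
Letting $t'\to t$ gives $\alpha(q)=0$, contrary to property~2.

[\textbf{\emph{only if}}]
Let $\sigma$ be winning and $R=R_\sigma$. As $R$ is closed under
uncontrollable steps, $\Good(R)=R$. For any timed step $(f,\delta)$ from a
state of $R$, Lemma~\ref{lem:first} gives (C1) for $A=R$ if $t=\delta$,
and (C2) if $t<\delta$. Hence $R\subseteq T\cap\cpre(R)$, and so
$\Inits\subseteq R\subseteq W^*$. \qed
\end{proof}

\subsection{Computing the Predecessor Operator on LHAs}

Let $\rwa_l(U,V)$ be the set of points $f(0)$, where $f$ is an activity of
$l$ such that, for some finite $\delta\ge0$,
\[
f(\delta)\in U\qquad\text{and}\qquad
f([0,\delta])\subseteq\overline{V}\cup U .
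\]
We call $(f,\delta)$ a \emph{witness} for $f(0)$.

\begin{lemma}\label{lem:cpre}
Let $A\subseteq\Invs$ be polyhedral and $l$ a location. Put
\[
U=\Inv(l)\setminus\Good(A)|_l,\qquad
V=\Pre_c(A)|_l\cup\overline{\Inv(l)} .
\]
Then $\cpre(A)|_l=A|_l\setminus\rwa_l(U,V)$.
\end{lemma}
\begin{proof}
Both sides are contained in $A|_l$, so let $v\in A|_l$. A witness for $v$
stays in $\Inv(l)$, ends outside $\Good(A)|_l$, and never meets
$\Good(A)|_l\cap\Pre_c(A)|_l$. It is therefore a timed step that violates
both (C1) and (C2).

Conversely, let a timed step $(f,\delta)$ from $\pair{l,v}$ violate both.
Since (C1) fails, we can set $t=\inf\{t'\le\delta\mid f(t')\in U\}$. Since
(C2) fails, $f([0,t))\subseteq\overline{V}$. If $f(t)\in U$, then $(f,t)$
is a witness. Otherwise $t<\delta$, and the failure of (C2) also gives
$f(t)\in\overline{V}$. Moreover, $f(t)$ is in the closure of
$U\cap f((t,\delta])$. By Lemma~\ref{lem:geo}, there is $q\in U$ with
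$f(t)\preceq q$ such that the segment from $f(t)$ to $q$ lies in $U$ apart
from $f(t)$. Following $f$ up to time $t$ and then this segment gives a
witness. \qed
\end{proof}

\subsection{Computing the $\rwa$ Operator on LHAs}

Fix a location $l$ and polyhedra $U$ and $V$. Following~\cite{BFM11}, let
\[
\bound(P,P')=(\cl(P)\cap P')\cup(P\cap\cl(P')),
\]
and for a polyhedron $W$ let
\[
\tau(W)=U\cup\bigcup_{P\in\pieces{\overline{V}}}\;
\bigcup_{P'\in\pieces{W}}
\Bigl(P\cap\pref{\bigl(\bound(P,P')\cap\pref{P'}\bigr)}\Bigr).
\]
In other words, a point $u\in P$ is added when
$u\preceq v\preceq w$ for some $v\in\bound(P,P')$ and $w\in P'$.

The set $\tau(W)$ is a computable polyhedron. The closure of a non-empty
piece is obtained by relaxing its strict inequalities. The pre-flow
$\pref{G}$ is the union of $G$ with the projection on $u$ of the
polyhedron
\[
\{(u,d,\delta)\mid\delta>0,\ d\in\delta\cdot\Flow(l),\ u+d\in G\},
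\]
and projections are computed by Fourier--Motzkin elimination.

\begin{theorem}\label{thm:rwa}
We have $\rwa_l(U,V)=\mu W.\,\tau(W)$. If $\overline{V}$ has $m$ pieces,
then $\tau^k(U)=\rwa_l(U,V)$ for every $k\ge m$.
\end{theorem}

The theorem follows from two lemmas.

\begin{lemma}\label{lem:complete}
Let $W_0,W_1,\dots$ be polyhedra with $U\subseteq W_0$ and
$\tau(W_k)\subseteq W_{k+1}$ for all $k$. If $(f,\delta)$ is a witness and
$f([0,\delta])$ is covered by $U$ and at most $k$ pieces of
$\overline{V}$, then $f(0)\in W_k$.
\end{lemma}
\begin{proof}
We use induction on $k$. Every $W_k$ contains $U$, so assume
$f(0)\notin U$. Then $k\ge1$, and $f(0)$ lies in one of the covering
pieces, say $P$. Let
\[
t=\sup\{t'\le\delta\mid f(t')\in P\},\qquad v=f(t).
\]
We have $v\in\cl(P)$ and $f(0)\preceq v$. It suffices to find a piece $P'$
of $W_{k-1}$ with $v\in\bound(P,P')\cap\pref{P'}$, since then
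$f(0)\in\tau(W_{k-1})\subseteq W_k$.

If $v\notin P$ or $t=\delta$, then $f([t,\delta])$ is covered by $U$ and
the pieces other than $P$. By induction, $v$ lies in a piece $P'$ of
$W_{k-1}$. Thus $v\in\cl(P)\cap P'$ and $v\in\pref{P'}$.

Otherwise, $v\in P$ and $t<\delta$. The suffixes of the witness that start
after $t$ avoid $P$, so by induction $f((t,\delta])\subseteq W_{k-1}$. By
Lemma~\ref{lem:geo}(c), some piece $P'$ of $W_{k-1}$ meets
$f((t,\delta])$ and has $v\in\cl(P')$. Thus $v\in P\cap\cl(P')$, and
$v\in\pref{P'}$ by Lemma~\ref{lem:geo}(a). \qed
\end{proof}

\begin{lemma}\label{lem:sound}
If $W\subseteq\rwa_l(U,V)$ is a polyhedron, then
$\tau(W)\subseteq\rwa_l(U,V)$.
\end{lemma}
\begin{proof}
Note that $U\subseteq\rwa_l(U,V)\subseteq\overline{V}\cup U$. Take
$P\in\pieces{\overline{V}}$, $P'\in\pieces{W}$ and $u\preceq v\preceq w$
with $u\in P$, $v\in\bound(P,P')$ and $w\in P'$. The point $v$ lies in
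$P\cup P'$ and in both closures. By Lemma~\ref{lem:geo}(b), the broken
line through $u,v,w$ lies in $P\cup P'\subseteq\overline{V}\cup U$.
Appending a witness for $w$ gives a witness for $u$. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:rwa}.}
By Lemma~\ref{lem:sound}, $\tau^k(U)\subseteq\rwa_l(U,V)$ for all $k$.
Every witness is covered by $U$ and the $m$ pieces, so
Lemma~\ref{lem:complete} gives the opposite inclusion for $k\ge m$. In
particular, $\rwa_l(U,V)$ is a fixpoint of $\tau$. If $W$ is any fixpoint,
Lemma~\ref{lem:complete} applied to the constant sequence $W,W,\dots$
gives $\rwa_l(U,V)\subseteq W$. \qed

\medskip
The bound $m$ improves on the $m+1$ iterations of~\cite{BFM11}, and it is
tight. On the real line, take $\Flow(l)=\{1\}$, $U=\{m\}$ and the pieces
$[i-1,i)$ for $1\le i\le m$. Then $\tau^k(U)=[m-k,m]$ for $k\le m$.

\paragraph{Proof of Theorem~\ref{thm:main}.}
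If $A_k$ is polyhedral, then $\Pre_c(A_k)$ and $\Good(A_k)$ are obtained
by Boolean operations and projections. By Lemma~\ref{lem:cpre} and
Theorem~\ref{thm:rwa}, finitely many further operations yield the
polyhedral set $A_{k+1}$. Monotonicity gives $W^*\subseteq A_k$ for all
$k$. If $A_{k+1}=A_k$, then $A_k$ is a fixpoint and hence equals $W^*$.
So $W^*$ is polyhedral, and Theorem~\ref{thm:game} applies. \qed

\subsection{Previous Statements}\label{sec:previous}

We now justify the four departures from~\cite{BFM11}. The proofs above do
not depend on this section. All invariants in the examples are
$\mathtt{true}$.

\paragraph{Corners.}
Activities in~\cite{BFM11} are differentiable everywhere, although the
soundness proof there concatenates them. Let the flow be
$\dot x,\dot y\ge0$, $\dot x+\dot y=1$. Let $U=\{(1,1)\}$ and
$\overline{V}=([0,1]\times\{0\})\cup(\{1\}\times[0,1])$. The origin belongs
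to $\tau^2(U)$, but each of its witnesses has a corner at $(1,0)$. So
Theorem~\ref{thm:rwa} fails for differentiable activities
(see also~\cite{BF17}).

\paragraph{Targets of jumps.}
Strategies in~\cite{BFM11} select a transition but not its target. Suppose
the only escape from danger is a transition with one safe and one unsafe
target. Then $\Pre_c$ counts it as an escape, while no such strategy can
exclude the unsafe target. For deterministic jumps the two conventions
agree. If the environment is meant to pick the target, let $\Pre_c(A)$
require an enabled controllable transition \emph{all} of whose targets lie
in $A$, and let $\sigma$ select such transitions. Our proofs then apply
unchanged.

\paragraph{Right-openness.}
In~\cite{BFM11} this condition is imposed at every state. Take a location
$l$ with flow $\dot x\in[-1,1]$ and a controllable transition, guarded by
$x>0$, to a safe sink. Let $T|_l=\Init(l)=\{x>0\}$, so that
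$\Inits\subseteq W^*=T$. At the unsafe point $x=0$ only $\bot$ is
available. Right-openness there forces $\bot$ to be allowed on some
interval $(0,\varepsilon)$. From the initial point $\varepsilon/2$, the
environment can then drive $x$ to $0$, so no strategy wins.

\paragraph{Non-polyhedral fixpoints.}
The ``if'' part of Theorem~\ref{thm:game} can fail when $W^*$ is not
polyhedral, even if $T$ is. In a location $l$, let $\dot x=1$ and leave
$\dot y$ free. A controllable transition, always enabled, leads to $l'$
without changing $(x,y)$. In $l'$ both variables are constant, and an
uncontrollable loop applies $(x,y)\mapsto(2x,-2y)$. An extra clock
separates successive uses of the loop by at least one time unit. The
unsafe points are $x\ge0$ in $l$, and the closed segment from $(-1,1)$ to
$(-\frac12,-\frac12)$ in $l'$. The system starts in $l$ at $(-1,1)$.

The losing points of $l'$ form the zigzag $\Gamma$ with vertices
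$(-2^{-j},(-2)^{-j})$, $j\ge0$. An activity of $l$ cannot stay on $\Gamma$
until $x=0$, since it would have infinitely many corners in bounded time.
Hence $W^*|_l=\{x<0\}$ and $\Inits\subseteq W^*$.

A winning strategy would have to choose $\bot$ at all reachable points of
$\Gamma$ in $l$. Suppose the environment has reached a corner $p$ of
$\Gamma$. Take an activity $g$ from $p$ that is differentiable at positive
times and stays between the outgoing edge and the prolongation of the
incoming edge. Let $g$ run along each of these two lines during intervals
that accumulate at time $0$. By right-openness, $\bot$ is allowed on an
initial part of $g$ and on an initial part of the prolongation. So the
environment can overshoot $p$ along the prolongation and follow $g$ back
to the outgoing edge, without making a corner. Doing this at every corner
gives a curve that is differentiable for $x<0$ and tends to the origin.
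It extends to an activity that leaves $T$ unimpeded, so no strategy wins.

\section{Conclusions}\label{sec:conclusions}

The correctness of the procedure of~\cite{BFM11} follows from the mean
value theorem, the convexity of the pieces and the fact that there are
finitely many of them. Termination of the inner fixpoint needs no argument
of its own, because the completeness proof already counts iterations.
Whenever the outer iteration stops with a positive answer, a memoryless
controller is given by the rule: wait while $\alpha<\beta$, and otherwise
jump into the fixpoint.

\begin{thebibliography}{99}

\bibitem{BF17}
M.~Benerecetti and M.~Faella.
Tracking smooth trajectories in linear hybrid systems.
\emph{Information and Computation} 257:114--138, 2017.

\bibitem{BFM11}
M.~Benerecetti, M.~Faella, and S.~Minopoli.
Automatic synthesis of switching controllers for linear hybrid automata.
Technical report, arXiv:1103.4584, 2011.

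\bibitem{BFM11b}
M.~Benerecetti, M.~Faella, and S.~Minopoli.
Towards efficient exact synthesis for linear hybrid systems.
In \emph{GandALF}, 2011. arXiv:1106.1246.

\bibitem{BFM13}
M.~Benerecetti, M.~Faella, and S.~Minopoli.
Automatic synthesis of switching controllers for linear hybrid systems:
Safety control.
\emph{Theoretical Computer Science} 493:116--138, 2013.

\bibitem{BFM24}
M.~Benerecetti, M.~Faella, and F.~Mogavero.
Model checking linear temporal properties on polyhedral systems.
In \emph{TIME}, 2024.

\bibitem{Hen96}
T.A.~Henzinger.
The theory of hybrid automata.
In \emph{LICS}, 1996.

\bibitem{HKPV98}
T.A.~Henzinger, P.W.~Kopke, A.~Puri, and P.~Varaiya.
What's decidable about hybrid automata?
\emph{Journal of Computer and System Sciences} 57:94--124, 1998.

\bibitem{KKSTT17}
S.N.~Krishna, A.~Kumar, F.~Somenzi, B.~Touri, and A.~Trivedi.
The reach-avoid problem for constant-rate multi-mode systems.
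arXiv:1707.04151, 2017.

\bibitem{MPS95}
O.~Maler, A.~Pnueli, and J.~Sifakis.
On the synthesis of discrete controllers for timed systems.
In \emph{STACS}, 1995.

\bibitem{Tar55}
A.~Tarski.
A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific Journal of Mathematics} 5:285--309, 1955.

\bibitem{WT97}
H.~Wong-Toi.
The synthesis of controllers for linear hybrid automata.
In \emph{IEEE Conference on Decision and Control}, 1997.

\end{thebibliography}
\end{document}
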